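\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand\bQ{\mathbb{Q}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bD{\mathbb{D}}
\newcommand\bG{\mathbb{G}}
\newcommand\bI{\mathbb{I}}
\newcommand\bL{\mathbb{L}}
\newcommand\bT{\mathbb{T}}
\newcommand\Qp{{\mathbb{Q}_p}}
\newcommand\Zp{{\mathbb{Z}_p}}
\newcommand\cG{\mathcal{G}}
\newcommand\cO{\mathcal{O}}
\newcommand\cS{\mathcal{S}}
\newcommand\cY{\mathcal{Y}}
\newcommand\sO{\mathscr{O}}
\newcommand\HH{\mathrm{H}}
\newcommand\bH{\mathbf{H}}
\newcommand\bU{\mathbf{U}}
\newcommand\Iw{\mathrm{Iw}}
\newcommand\cyc{\chi_{\mathrm{cyc}}}
\newcommand\fr[2]{\left[\frac{#1}{#2}\right]}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Tr}{Tr}
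\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\vol}{vol}

\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem*{CORO}{Corollary}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}

\begin{document}
\title[Artin motives ramified at $p$]{On Coleman maps and Selmer groups of Artin motives ramified at $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime and let $\rho$ be a $p$-stabilized Artin representation over $\bQ$. For $\rho$ unramified at $p$, Maksoud showed that a characteristic series of the cyclotomic Selmer group of $\rho$ interpolates $p$-adic regulators of global units. We prove this for arbitrary ramification at $p$, the Gauss sums being replaced by Deligne's local constants.

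The main step is the construction of a Coleman map for every representation of $G_\Qp$ of finite image. For this we prove the local $\varepsilon$-conjecture for $\Zp(1)$ over the abelian extensions of an arbitrary $p$-adic field, at all non-trivial characters of finite order. We deduce an analogue of Leopoldt's formula for $p$-adic Artin $L$-functions.
\end{abstract}
\maketitle

\section{Introduction}

The characteristic series of the $p$-ramified Iwasawa module of an even Dirichlet character takes values of a very specific shape at characters of finite order: the $p$-adic logarithm of a norm-coherent unit, divided by a Gauss sum. Selmer groups of more general Artin representations were studied by Greenberg and Vatsal \cite{GV} and by Maksoud \cite{Mak0,Mak}. They depend on a $p$-stabilization $\rho^+$ of the representation $\rho$. When $\rho$ is unramified at $p$, \cite[Theorem A]{Mak} gives a criterion for the Selmer group to be torsion, and shows that its characteristic series has the same shape, with a regulator in place of the logarithm. This is the algebraic half of the main conjecture proposed in \textit{loc.\ cit.}

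The hypothesis at $p$ is used to split $\rho^+$ into characters, to which Coleman's theory \cite{Col} applies. Without it, $\rho^+$ can be wildly ramified and irreducible of large dimension. This already happens for totally even representations, where $\rho^+=\rho$. The expected formula then rests on a case of Kato's local $\varepsilon$-conjecture \cite{FK}. That conjecture is known for characters of $G_\Qp$ (Kato, see \cite{Ven}), for cyclotomic deformations of crystalline representations \cite{BB}, and in rank two \cite{Nak,RJ}. Breuning's version of it for finite extensions of $p$-adic fields is known for tame extensions \cite{Bre} and for some special wild ones, see \cite{BC}. To our knowledge, the case needed here has remained open. We prove it, and we remove the hypothesis at $p$ from Maksoud's theorem.

\subsection{The setting}
Fix an odd prime $p$, embeddings $\overline\bQ\subset\overline\bQ_p\subset C:=\mathbb C_p$, a square root of $p$, and a compatible system $(\zeta_n)$ of primitive $p^n$-th roots of unity. Let $\psi$ be the character of $\Qp$ with $\psi(p^{-n})=\zeta_n$. For a finite extension $K/\Qp$ with residue field $\mathbb F_q$, put $\psi_K=\psi\circ\Tr_{K/\Qp}$. We view characters of $G_K$ as characters of $K^\times$ through the Artin map $\Art$ sending uniformizers to geometric Frobenius elements. If $V$ is a representation of $G_K$ of finite image, $\varepsilon(V)$ denotes Deligne's local constant for $\psi_K$ and the self-dual Haar measure \cite[\S3]{Tat}, and
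\[
\gamma(V)=\varepsilon(V)\,\frac{\det(1-\Fr^{-1}\mid V^{I_K})}{\det(1-q^{-1}\Fr\mid V^{I_K})},
\]
where $\Fr$ is the arithmetic Frobenius. Thus $\gamma(V)\neq0$ if and only if $\HH^0(K,V)=0$.

Let $\bQ_\infty=\bigcup\bQ_n$ be the cyclotomic $\Zp$-extension, with groups $\Gamma=\varprojlim\Gamma_n$, and let $\widehat\Gamma$ be the set of characters of $\Gamma$ of finite order. Let $E/\Qp$ be finite with ring of integers $\cO$, and put $\Lambda=\cO[[\Gamma]]$. Duals carry the contragredient action, and a non-torsion $\Lambda$-module has characteristic ideal $0$. We call $E$ \emph{large} for a finite Galois extension $L/\Qp$ if it contains $L(\zeta_N)$, where $p^N$ is the conductor of the maximal abelian subextension of $L/\Qp$.

Let $\rho:G_\bQ\to\mathrm{GL}_E(W)$ have finite image, let $H$ be the field it cuts out, and put $d^+=\dim\HH^0(\mathbb R,W)$. After enlarging $E$, we suppose that it is large for the completion of $H$ at $p$ and contains the eigenvalues of all $\rho(g)$. With $\omega$ the Teichm\"uller character, we assume that
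\begin{equation}\label{eq:hyp}
\text{$\rho$ contains no character of the form $\eta$ or $\omega\eta$ with $\eta\in\widehat\Gamma$.}
\end{equation}
These are the characters whose $p$-adic $L$-functions have a pole. If $\rho$ is unramified at $p$, then \eqref{eq:hyp} is the hypothesis $\HH^0(\bQ,W)=0$ of \cite{Mak}.

Fix a stable lattice $T\subset W$ and put $D=W/T$. A \emph{$p$-stabilization} $\rho^+$ is a $G_\Qp$-stable subspace $W^+\subset W$ of dimension $d^+$. Put $T^+=T\cap W^+$, $D^+=W^+/T^+$, $W^-=W/W^+$, $D^-=D/D^+$ and
\[
X_\infty(\rho,\rho^+)=\ker\Big[\HH^1(\bQ_\infty,D)\to\HH^1(I_p,D^-)\times\prod_{v\nmid p}\HH^1(I_v,D)\Big]^\vee,
\]
where the $I_v$ are the inertia groups of $\bQ_\infty$. Let $U_\infty$ be the inverse limit of the pro-$p$ completions of the unit groups of the fields $H\bQ_n$, and put $\bU=\Hom_{G_{\bQ_\infty}}(T,\cO\otimes U_\infty)$. The group $\Gamma$ acts on $\bU$ by conjugation. For $\Psi=(\Psi^{(n)})_n\in\bU[1/p]$ and $\eta\in\widehat\Gamma$, the sum
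\begin{equation}\label{eq:spec}
\Psi_\eta=\sum_{g\in\Gamma_n}\eta(g)^{-1}\,g\Psi^{(n)}\qquad(n\gg0)
\end{equation}
is independent of $n$. It lies in the $d^+$-dimensional space $\Hom_{G_\bQ}(W\otimes\eta,\,C\otimes\overline\bZ{}^\times)$. We extend $\log_p$ by $C$-linearity. One calls $\rho^+$ \emph{$\eta$-admissible} if $(w,u)\mapsto\log_pu(w)$ is a perfect pairing between $C\otimes W^+$ and this space.

\subsection{The main results}

\begin{THM}\label{thm:A}
Let $\rho$ satisfy \eqref{eq:hyp}, with arbitrary ramification at $p$.
\begin{enumerate}
\item For a $p$-stabilization $\rho^+$, the following are equivalent:
\begin{enumerate}
\item[(i)] $X_\infty(\rho,\rho^+)$ is a torsion $\Lambda$-module;
\item[(ii)] $\rho^+$ is $\eta$-admissible for one $\eta\in\widehat\Gamma$ such that $\HH^0(\Qp,W\otimes\eta)=0$;
\item[(iii)] $\rho^+$ is $\eta$-admissible for almost all $\eta\in\widehat\Gamma$.
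\end{enumerate}
If $\rho(G_\Qp)$ is abelian, they hold for at least one $\rho^+$.
\item Suppose $d^+>0$. There are $\Lambda$-linearly independent $\Psi_1,\dots,\Psi_{d^+}\in\bU[1/p]$ with the following property. For every $p$-stabilization $\rho^+$ and every basis $(w_i)$ of $T^+$, the ideal $\ch_\Lambda X_\infty(\rho,\rho^+)$ has a generator $\theta^{\mathrm{alg}}_{\rho,\rho^+}$ such that
\[
\eta(\theta^{\mathrm{alg}}_{\rho,\rho^+})=\gamma(W^+\otimes\eta)^{-1}\det\big(\log_p\Psi_{j,\eta}(w_i)\big)_{1\le i,j\le d^+}
\]
for all $\eta\in\widehat\Gamma$ with $\HH^0(\Qp,W^+\otimes\eta)=0$. One can take $\Psi_j\in\bU$ if $\omega$ is not a quotient of the reduction of $T$.
\end{enumerate}
\end{THM}

Suppose that $\rho$ is unramified at $p$ and that $\eta$ has conductor $p^n>1$. Then $\omega$ does not occur in the reduction of $T$, and
\[
\gamma(W^+\otimes\eta)=\det\rho^+(\Fr)^{-n}\Big(\sum_{a\in(\bZ/p^n)^\times}\eta(a)^{-1}\zeta_n^a\Big)^{d^+}.
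\]
By \cite[\S3.3]{Mak}, the inverse of this number is the Gauss sum factor of \cite[Theorem A]{Mak}, up to the value at $\eta$ of a unit of $\Lambda$. The power of $p$ appearing there is absorbed by \eqref{eq:spec}. So Theorem \ref{thm:A} contains that result.

The substance of Theorem \ref{thm:A} is part (2). Its formula omits at most $d^+$ characters. In particular it covers the $\eta$ of small conductor, for which $\varepsilon(W^+\otimes\eta)$ is a truly non-abelian local constant. We do not decide when the conditions of part (1) hold, which is a question of $p$-adic transcendence. Nor do we relate the $\Psi_j$ to complex $L$-values, which would require Stark's conjecture. For even representations one can, however, relate them to $p$-adic $L$-values (see \cite{Ats} for related constructions for Tate motives).

\begin{CORO}
Suppose that $H$ is totally real, $H\cap\bQ_\infty=\bQ$ and $\HH^0(\bQ,W)=0$. Let $w_1,\dots,w_d$ be a basis of $T$. There are $\Psi_1,\dots,\Psi_d\in\bU$ such that
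\[
L_p(\rho\otimes\eta,1)=\gamma(W\otimes\eta)^{-1}\det\big(\log_p\Psi_{j,\eta}(w_i)\big)
\]
for all $\eta\in\widehat\Gamma$ with $\HH^0(\Qp,W\otimes\eta)=0$.
\end{CORO}

Theorem \ref{thm:A} follows by global duality from a local result. Let $V$ be an $E$-linear representation of $G_\Qp$ of finite image and let $M\subset V$ be a stable lattice. Put $\bH(M)=\varprojlim_n\HH^1(\bQ_{p,n},M^*(1))$. Let $h(V)\in\Lambda$ be the characteristic polynomial of a fixed generator of $\Gamma$ on $\HH^0(\bQ_{p,\infty},V)^*$. By Kummer theory, \eqref{eq:spec} also makes sense for elements of $\bH(M)$.

\begin{THM}\label{thm:B}
Suppose that $E$ is large for the field cut out by $V$, and let $w_1,\dots,w_r$ be a basis of $M$. There is a $\Lambda$-linear map $\Col:\bigwedge^r_\Lambda\bH(M)\to h(V)^{-1}\Lambda$ such that, for $u=u_1\wedge\dots\wedge u_r$:
\begin{enumerate}
\item $h(V)\Col(u)$ generates $\ch_\Lambda\big(\bH(M)/\sum_j\Lambda u_j\big)$;
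\item $\eta(\Col(u))=\gamma(V\otimes\eta)^{-1}\det(\log_pu_{j,\eta}(w_i))$ whenever $\HH^0(\Qp,V\otimes\eta)=0$.
\end{enumerate}
\end{THM}

Brauer induction reduces Theorem \ref{thm:B} to characters of a $p$-adic field $K$, for which we prove an equivariant statement. Put $r=[K:\Qp]$ and choose extensions $\tau_1,\dots,\tau_r$ to $K^{\mathrm{ab}}$ of the embeddings $\sigma_1,\dots,\sigma_r$ of $K$ into $\overline\bQ_p$. Let $K_\infty/K$ be an abelian extension whose group $\cG$ is a $p$-adic Lie group, possibly finite, and put
\[
\Delta=\det{}^{-1}_{\Zp[[\cG]]}\mathbf R\Gamma_\Iw(K_\infty/K,\Zp(1)).
\]
Let $\chi\neq1$ be a character of a finite quotient $\Gal(L/K)$ of $\cG$. Restriction and Kummer theory identify the fibre of $\Delta$ at $\chi$ with $\bigwedge^r(C\otimes U^1_L)^\chi$, where $U_L^1$ is the group of principal units. On this line put $\Reg_\chi(v_1\wedge\dots\wedge v_r)=\det(\log_p\tau_iv_j)$.

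\begin{THM}\label{thm:C}
Let $K\neq\Qp$. The $\cO_C[[\cG]]$-module $\cO_C[[\cG]]\otimes\Delta$ has a basis $\mathbf b$ such that $\Reg_\chi(\mathbf b)=\gamma(\chi)$ for every non-trivial character $\chi$ of $\cG$ of finite order.
\end{THM}

The case $K=\Qp$ is Kato's theorem, which we do not use.

The idea behind Theorem \ref{thm:C} comes from Deligne's computation of the determinant of the cohomology of a rank one sheaf on a curve by means of a symmetric power of the curve \cite[Appendix]{BE}. Here the symmetric power is Fargues's space of divisors of degree $r$ on the Fargues--Fontaine curve of $K$ \cite{Far}. Multiplying sections of $\cO(1)$ gives a map from $r$ copies of the universal cover of a Lubin--Tate group to the universal cover of $\widehat\bG_m\otimes\cO_K$. For $K$ unramified, this map is used in \cite{BHHMS} to construct multivariable $(\varphi,\cO_K^\times)$-modules. On its target, Fourier analysis on $K$ produces almost integral residue classes. We show that their pull-backs are determinants of Kummer classes, and $\gamma(\chi)$ arises as in Tate's local functional equation.

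\subsection{Organisation of the paper}
The residue computation occupies \S\ref{sec:res}. Theorems \ref{thm:C} and \ref{thm:B} are deduced from it in \S\ref{sec:col}. Theorem \ref{thm:A} and its corollary are proved in \S\ref{sec:glob}.

\section{Residues on perfectoid discs}\label{sec:res}

In this section $K\subset\overline\bQ_p$ has degree $r\ge2$, uniformizer $\pi$, normalized valuation $v$, and residue field of order $q=p^f$. We put $k=\overline{\mathbb F}_p$, we write $\breve\bZ_p\subset\breve\bQ_p\subset C$ for its Witt ring and the fraction field of that ring, and we let $\bL$ be the completion of $K^{\mathrm{ab}}$. A family in $C$ is \emph{null} if it tends to $0$ along the cofinite filter.

\subsection{Kummer characters}
Lubin--Tate theory for $\pi$ identifies the tilt $\bL^\flat$ with $k((X^{1/p^\infty}))$, where $X$ comes from a generator of the Tate module. Let $A^+\subset A$ be the Witt rings of $\cO_{\bL^\flat}$ and $\bL^\flat$, with Frobenius $\varphi$ and Fontaine's map $\theta:A^+\to\cO_\bL$. We also write $X^\alpha$ for Teichm\"uller representatives. Then $A$ consists of the series $\sum_{\alpha\in\bZ[1/p]}a_\alpha X^\alpha$ over $\breve\bZ_p$ such that $(a_\alpha)_{\alpha\le N}$ is null for every $N$.

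Put $\bI=\bZ[1/p]_{>0}$. For $h\in A[1/p]$ and $\alpha\in\bI$, let $\Pol_\alpha(h)$ be the coefficient of $X^{-\alpha}$ in $h$, and set
\[
S_\alpha(h)=\sum_{n\in\bZ}\Pol_\alpha(\varphi^nh).
\]
Artin--Schreier--Witt theory identifies $A/(\varphi-1)A$ with the group $\Hom(G_\bL,\Zp)$ of continuous characters: $h$ corresponds to $g\mapsto(g-1)y$, where $(\varphi-1)y=h$. We thus view $S_\alpha$ as a $\Qp$-linear map $\Hom(G_\bL,\Qp)\to\breve\bQ_p$.

\begin{lemma}\label{lem:span}
Let $V\subset\Hom(G_\bL,\Qp)$ be a finite-dimensional subspace and let $g\in G_\bL$. On $V$, evaluation at $g$ is a finite $\breve\bZ_p$-linear combination of the $S_\alpha$.
\end{lemma}

\begin{proof}
Let $(c_i)$ be a basis of the lattice $V^\circ=V\cap\Hom(G_\bL,\Zp)$. The reductions of the $c_i$ are $\mathbb F_p$-linearly independent in $\bL^\flat/(\varphi-1)\bL^\flat$. Every class in this quotient is represented by a finite sum $\sum a_mX^{-m}$ over positive integers $m$ prime to $p$, and $S_m$ sends it to $a_m$. Hence the vectors $(S_\alpha(c_i)\bmod p)_\alpha\in k^\bI$ are independent over $\mathbb F_p$. They are fixed by the Frobenius-semilinear map $(x_\alpha)\mapsto(x_{\alpha/p}^p)$, so they are independent over $k$. By Nakayama's lemma, the $S_\alpha$ generate $\Hom(V^\circ,\breve\bZ_p)$.
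\end{proof}

Put $\zeta^\flat=(\zeta_n)_n\in\bL^\flat$, $\mu=[\zeta^\flat]-1$, $\xi=\mu/\varphi^{-1}(\mu)$ and $t=\log[\zeta^\flat]$. The element $\xi$ generates $\ker\theta$ and is a unit of $A$. For a principal unit $u\in K^{\mathrm{ab}}$, let $c_u\in\Hom(G_\bL,\Zp)$ be its Kummer character with respect to $(\zeta_n)$. The following lemma is a form of the classical description of the Bloch--Kato exponential.

\begin{lemma}\label{lem:kummer}
There is $a\in A^+[1/p]$ with $\theta(a\varphi^{-1}(\mu))=\log_pu$ such that $h_u:=a/\xi$ represents $c_u$.
\end{lemma}

\begin{proof}
Take $0\ne\varpi\in\bL^\flat$ with $|\varpi^\sharp|\le|p|$. Choose $a\in[\varpi]A^+[1/p]$ satisfying the first condition, and put $h=a/\xi$. The operator $\varphi-\xi$ is surjective on the Witt ring $A_{\inf}$ of $\cO_{C^\flat}$, since it is so modulo $p$. Solve $(\varphi-\xi)b=a\varphi^{-1}(\mu)$ in $A_{\inf}[1/p]$. Then $y=b/\varphi^{-1}(\mu)$ satisfies $(\varphi-1)y=h$.

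Recall that $t/\mu\in B^+_{\mathrm{cris}}$, that $\theta(t/\mu)=1$, and that $[\varpi]^{p^n}\in(p^n)!\,A_{\mathrm{cris}}$. Therefore the series
\[
z=ty+\sum_{n\ge0}p^{-n}\varphi^n(th)
\]
converges in $B_{\mathrm{cris}}^+$, and $\varphi z=pz$. We have $\theta(ty)=0$ and $\theta(th)=\log_pu$. For $n\geq1$ we have $\theta(\varphi^n(th))=0$, because $\theta(\varphi^n\xi)=p$. Let $u^\flat\in C^\flat$ be a compatible system of $p$-power roots of $u$. Then $z-\log[u^\flat]$ lies in $(B^+_{\mathrm{cris}})^{\varphi=p}\cap\ker\theta$, which is $\Qp t$ by \cite[\S5.3]{Fon}. As $G_\bL$ fixes $t$ and $h$, we get $t(g-1)y=(g-1)z=c_u(g)t$ for $g\in G_\bL$.
\end{proof}

\subsection{Cohomology with compact supports}\label{sec:supports}
Let $\bD$ be the perfectoid open unit disc over $C$ with coordinate $X$, and put $\bD^*=\bD\setminus\{0\}$. Elements of $A^+$ are functions on $\bD$. Products of spaces are taken over $C$. Unless otherwise stated, topological notions and cohomology refer to the associated Berkovich spaces, which are locally compact. We equip these with the direct images $\sO\supset\sO^+$ of the structure sheaves of the adic spaces.

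By tilting \cite[Theorem 6.3]{Sch}, $\bD^n$ is homeomorphic to the ordinary Berkovich open polydisc over $C^\flat$. It therefore has topological dimension at most $n$ \cite[Proposition 1.2.18]{Ber}. Cohomological dimension with compact supports is local, so \emph{$\HH^n_c$ is right exact on any Hausdorff space locally homeomorphic to $\bD^n$.}

For a function $F$ defined outside a closed set $Z$, write $\delta F\in\HH^1_Z$ for its coboundary. For functions $g,f_1,\dots,f_n$, put
\[
\fr{g}{f_1,\dots,f_n}=g\;\delta(1/f_1)\cup\dots\cup\delta(1/f_n)\in\HH^n_Z(\sO),\qquad Z=\{f_1=\dots=f_n=0\}.
\]
This class vanishes if $g\in(f_1,\dots,f_n)$. It is divided by $\det P$ when an invertible matrix of functions $P$ is applied to $(f_1,\dots,f_n)$. These are the usual rules for generalized fractions in local cohomology, and they pass from affine schemes to any locally ringed space by pull-back.

Suppose that $Z$ is a locally profinite set of $C$-points, and let $\cS(Z)$ be the space of locally constant, compactly supported functions $Z\to C$. For a compact open $U\subset Z$, the above class has a component in $\HH^n_U$, which depends only on germs along $U$. For $g=1$ we denote this component by $[1_U/f_1,\dots,f_n]$. By linearity we obtain compactly supported classes $[\phi/f_1,\dots,f_n]$ for $\phi\in\cS(Z)$.

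If $Q(g)\in(f_1,\dots,f_n)$ for a separable polynomial $Q$ over $C$, then $g-g(z)\in(f_1,\dots,f_n)$ near each $z\in Z$. In that case the numerator $g$ may be replaced by the locally constant function $g|_Z$.

\begin{lemma}\label{lem:pol}
There are linear forms $\Pol_\alpha$ on $\HH_c^n(\bD^n,\sO)$, for $\alpha\in\bI^n$, such that:
\begin{enumerate}
\item the family $(\Pol_\alpha x)_\alpha$ is null, and it lies in $\cO_C$ if $x$ comes from $\HH^n_c(\bD^n,\sO^+)$;
\item $\Pol_\alpha(x_1\times\dots\times x_n)=\prod_j\Pol_{\alpha_j}(x_j)$ for $x_j\in\HH^1_c(\bD,\sO)$;
\item pulling back by $X_j\mapsto X_j^q$ has the effect of replacing $\alpha_j$ by $\alpha_j/q$;
\item $\Pol_\alpha(\delta h)=\Pol_\alpha(h)$ if $n=1$ and $h\in\varphi^m(\xi)^{-1}A^+[1/p]$ for some $m\in\bZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\varrho_j<1$ in $|C^\times|$ so that $x$ comes from a class supported in a compact subset of $\{|X_j|<\varrho_j\ \forall j\}$. Consider the adic spaces $V=\{|X_j|\le\varrho_j\ \forall j\}$ and $V_j=V\cap\{|X_j|=\varrho_j\}$, and restrict $x$ to the relative cohomology group $\HH^n(V,\bigcup V_j;\sO)$.

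The space $V$ and all intersections of the $V_j$ are affinoid perfectoid, so on them $\sO$ is acyclic and $\sO^+$ is almost acyclic \cite[Theorem 6.3]{Sch}. The augmented \v Cech complex then identifies the relative group with the quotient of $\sO(\bigcap V_j)$ by $\sum_i\sO(\bigcap_{j\ne i}V_j)$, intersections being taken in $V$. We fix the sign so that $\delta F_1\cup\dots\cup\delta F_n$ corresponds to $F_1\cdots F_n$ for $F_j\in\sO(V_j)$. The quotient is the space of series $\sum_{\alpha\in\bI^n}c_\alpha X^{-\alpha}$ with $|c_\alpha|\varrho^{-\alpha}\to0$, and we put $\Pol_\alpha x=c_\alpha$. Comparing two choices $\varrho\le\varrho'$ through the annuli $\varrho_j\le|X_j|\le\varrho'_j$ shows that $c_\alpha$ is independent of $\varrho$.

The first half of (1), and (2) and (3), are now clear. If $x$ comes from $\sO^+$ and $|c|<1$, then $cx$ is represented by an element of $\sO^+(\bigcap V_j)$. Hence $|cc_\alpha|\le\varrho^\alpha\le1$, which completes (1).

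For (4), write $\varphi^m(\xi)=aX^\beta(1-z)$, where $aX^\beta$ is the first term with a unit coefficient. The series $\sum z^i$ converges both weakly in $A$ and on the circle $|X|=\varrho$ for $\varrho$ near $1$. So the two expansions of $h$ agree.
\end{proof}

\subsection{The multiplication map}
For a perfectoid Tate $k$-algebra $R$, let $B_R$ be the ring of functions on the Fargues--Fontaine space $Y_R$ over $\Qp$. Let $K_0$ be the maximal unramified subfield of $K$, and put $\underline\pi=(\pi,1,\dots,1)\in K_0\otimes_\Qp K=K^f$. The Frobenius $\varphi\otimes1$ permutes the $f$ factors of $B_R\otimes_\Qp K$ cyclically. Hence $(B_R\otimes_\Qp K)^{\varphi=\underline\pi}=(B_R\otimes_{K_0}K)^{\varphi^f=\pi}$. We use the following facts; see \cite[\S II.2.1, Proposition II.2.2]{FS} and \cite{FF}.
\begin{itemize}
\item There is a functorial $K$-linear bijection $x\mapsto y(x)$ from $R^{\circ\circ}$, with its Lubin--Tate module structure, onto $(B_R\otimes K)^{\varphi=\underline\pi}$. One has $y(x^q)=\pi y(x)$. Similarly $x\mapsto\log[x]$ is a bijection from $1+R^{\circ\circ}$ onto $B_R^{\varphi=p}$.
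\item For $R=\bL^\flat$, the element $y(X)$ is killed by $\theta\otimes\mathrm{id}$. For $a\in\cO_K^\times$, the automorphism $\Art(a)$ multiplies it by $a$, while $\Art(\pi)$ fixes $X$.
\item If $R$ is a field, each factor of $B_R\otimes K$ is a domain. So $y(x)$ is not a zero divisor when $x\neq0$.
\end{itemize}
For a perfectoid $C$-algebra $R$ we thus have $\bD(R)=(B_{R^\flat}\otimes K)^{\varphi=\underline\pi}$, and
\[
\bG(R):=(B_{R^\flat}\otimes K)^{\varphi=p}=B_{R^\flat}^{\varphi=p}\otimes K
\]
defines a perfectoid space isomorphic to $\bD^r$. Put $\bG^*=\bG\setminus\{0\}$.

The map $\theta\otimes\sigma_i$ defines a function $t_i$ on $\bD$ and a function $\ell_i$ on $\bG$. For $a\in K$, define $\mathbf e_a\in\sO^+(\bG)$ by $\mathbf e_a(z)=x^\sharp$, where $\log[x]=\Tr_{K/\Qp}(az)$. Then $\mathbf e_{a+b}=\mathbf e_a\mathbf e_b$ and
\begin{equation}\label{eq:loge}
\log\mathbf e_a=\sum_i\sigma_i(a)\,\ell_i .
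\end{equation}
Write $t_C$ for $t\otimes1$ viewed as a point of $\bG(C)$. The common zero locus of the $\ell_i$ is the set where all $\mathbf e_a$ are roots of unity, namely $Kt_C$. We identify it with $K$, so that $\mathbf e_a(z)=\psi_K(az)$ on it.

A point of $\bD^*(R)$ is a continuous $k$-algebra map $\bL^\flat\to R^\flat$. So elements of $B_{\bL^\flat}$, such as $t$, are functions on $\bD^*$. Let $Z$ be the set of $\Qp$-embeddings $\tau:K^{\mathrm{ab}}\to\overline\bQ_p$ which induce an integral power $\varphi^{\deg\tau}$ of Frobenius on $k$. We identify $\tau$ with the $C$-point $\tau\circ\theta\circ\varphi^{-\deg\tau}:A^+\to C$ of $\bD^*$. Put $Z_i=\{\tau\in Z:\tau|_K=\sigma_i\}$, and let $N:B_R\otimes K\to B_R$ be the norm.

\begin{lemma}\label{lem:zeros}\leavevmode
\begin{enumerate}
\item There is $c\in\breve\bQ_p^\times$ with $t=cN(y(X))$. In particular $t=c\,t_1\cdots t_r$ on $\bD^*$.
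\item The zero loci in $\bD^*$ of $t$, $\varphi^n(\xi)$ and $t_i$ are $Z$, $\{\deg\tau=n\}$ and $Z_i$ respectively.
\item For $a\in K^\times$ one has $a\cdot\tau=\tau\circ\Art(a)$. So $Z_i$ is a $K^\times$-torsor, and $p^{-\deg(a\tau)}=q^{v(a)}p^{-\deg\tau}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $N(\underline\pi)/p$ is a unit, some $\breve\bZ_p^\times$-multiple of $N(y(X))$ satisfies $\varphi=p$. It is non-zero and killed by $\theta$, so it lies in $\Qp^\times t$.

(2) At a point of $\bD^*$ one has $\zeta^\flat\ne1$. So $t$ vanishes there if and only if $\varphi^n(\xi)$ does for some $n$. The map $\theta\varphi^{-n}$ identifies $A^+/\varphi^n(\xi)$ with $\cO_\bL$, and the subfield $K^{\mathrm{ab}}$ is dense in $\bL$ and algebraic over $\Qp$. Hence the zeros of $\varphi^n(\xi)$ are the $\tau$ of degree $n$.

Next, $\varphi^{-n}y(X)$ is a unit multiple of $y(X)$. So, after extending $\tau$ to $\overline\bQ_p$, we have $t_i(\tau)=0$ if and only if $\theta\otimes\tau^{-1}\sigma_i$ kills $y(X)$. By (1), the product of the $r$ images of $y(X)$ in $B_{\mathrm{dR}}^+$ is a uniformizer. Thus only one of the maps $\theta\otimes\sigma$ kills $y(X)$, namely $\theta\otimes\mathrm{id}$.

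(3) Pull-back by $a$ acts on $A^+$ as $\varphi^{fv(a)}\Art(a)$. Indeed, both maps are $\breve\bZ_p$-linear and agree on $X$.
\end{proof}

Fix $\tau_i\in Z_i$. As $\pi^r/q$ is a unit, there is $\Omega\in(\breve\bQ_p\otimes K)^\times$ with $\varphi(\Omega)\underline\pi^r=p\Omega$. We obtain a symmetric $K$-multilinear morphism
\[
m:\bD^r\to\bG,\qquad(y_1,\dots,y_r)\mapsto\Omega\,y_1\cdots y_r .
\]
It sends $(\bD^*)^r$ into $\bG^*$, and
\begin{equation}\label{eq:pullback}
m^*\ell_i=\Omega_i\prod_jt_i(y_j),\qquad\Omega_i=(1\otimes\sigma_i)(\Omega).
\end{equation}
In particular $m(\tau_1,\dots,\tau_r)\in K^\times t_C$. We rescale $\Omega$ by an element of $K^\times$ so that this point is $t_C$.

The group $\Phi=\{(\pi^{n_1},\dots,\pi^{n_r}):\sum n_j=0\}$ acts freely and properly on $(\bD^*)^r$, because $\pi$ multiplies $\log|X|$ by $q$. Let $\cY$ be the quotient, with the descended sheaves $\sO$ and $\sO^+$.

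\begin{lemma}\label{lem:m}
The map $\bar m:\cY\to\bG^*$ induced by $m$ is proper, and the number $\mathfrak u=c^rN(\Omega)^{-1}p^{\sum\deg\tau_j}$ is a $p$-adic unit.
\end{lemma}

\begin{proof}
There is a compact polyannulus $P$ whose translates under $(\pi^\bZ)^r$ cover $(\bD^*)^r$. As $n\to+\infty$, multiplication by $\pi^n$ contracts every compact subset of $\bG$ to $0$. So a compact set $Q\subset\bG^*$ meets only finitely many of the sets $\pi^nm(P)$, $n\in\bZ$. Hence $m^{-1}(Q)$ is covered, modulo $\Phi$, by finitely many translates of $P$. This proves properness.

The map $\bL^\flat\to C^\flat$ attached to the point $\tau_j$ sends $t$ into $p^{-\deg\tau_j}\Zp^\times\,t$. Apply $N$ to the equality $m(\tau_1,\dots,\tau_r)=t_C$ and use Lemma \ref{lem:zeros} (1). This gives $t^r\in\mathfrak u^{-1}\Zp^\times\,t^r$.
\end{proof}

\subsection{A measure interpolating determinants of Kummer characters}
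For $F\in\cS(K)$, let $\widehat F(z)=\int F(x)\psi_K(xz)\,dx$, with $dx$ self-dual. Since $r\ge2$, removing a point does not change $\HH^r_c$. So for $\phi\in\cS(K)$ we may put
\[
\kappa(\phi)=\fr{\phi}{\ell_1,\dots,\ell_r}\in\HH^r_c(\bG,\sO)=\HH^r_c(\bG^*,\sO).
\]

\begin{lemma}\label{lem:integral}
If $F\in\cS(K)$ has values in $\cO_C$ and $\beta\in C$ satisfies $|\beta|<1$, then $\beta^r\kappa(\widehat F)$ comes from $\HH^r_c(\bG^*,\sO^+)$.
\end{lemma}

\begin{proof}
We may take $\beta\neq0$ and $F=1_{a+M}$ for a lattice $M=\bigoplus\Zp b_j$ of $K$. Then $\widehat F(z)=\vol(M)\psi_K(az)1_{M^\perp}(z)$. The functions $f_j=\mathbf e_{b_j}-1$ have common zero locus $M^\perp$. Near it, $\log\mathbf e_{b_j}$ is $f_j$ times a unit congruent to $1$ modulo $f_j$. Also $\mathbf e_a^{p^n}-1\in(f_1,\dots,f_r)$ for $n\gg0$. By \eqref{eq:loge} and the rules of \S\ref{sec:supports},
\[
\kappa(\widehat F)=\vol(M)\det(\sigma_ib_j)\fr{\mathbf e_a}{f_1,\dots,f_r}.
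\]
The scalar is a $p$-adic unit, since $\vol(M)^{-2}$ generates the discriminant of $M$. Now $\beta/f_j$ is a section of $\sO^+$ on $\{|f_j|>|\beta|\}$, and the set $\{|f_j|\le|\beta|\ \forall j\}$ is compact. So $\mathbf e_a\,\delta(\beta/f_1)\cup\dots\cup\delta(\beta/f_r)$ is defined in $\HH^r_c(\bG,\sO^+)=\HH_c^r(\bG^*,\sO^+)$.
\end{proof}

Let $L/K$ be a finite abelian extension with group $G$, and let $\chi$ be a character of $G$. By the normal basis theorem, $(C\otimes U^1_L)^\chi$ has a unique basis $v_{\chi,1},\dots,v_{\chi,r}$ with $\log_p\tau_i(v_{\chi,j})=\delta_{ij}$. This basis does not change when $L$ is enlarged. We extend $u\mapsto c_u$ and the $S_\alpha$ by $C$-linearity.

\begin{proposition}\label{prop:key}
For $g_1,\dots,g_r\in G_\bL$, there is $\nu\in\cO_C[G]$ such that, for every character $\chi$ of $G$,
\[
\chi(\nu)=\gamma(\chi)\det\big(c_{v_{\chi,j}}(g_i)\big)_{i,j}.
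\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:span} to the span of the $c_u$, $u\in U_L^1$. By multilinearity, we may then replace the determinant by $\mathfrak s(\chi)=\det(S_{\alpha_i}(c_{v_{\chi,j}}))$ for a fixed $\alpha\in\bI^r$.

\smallskip\noindent\emph{Step 1: construction of $\nu$.}
Let $\mathrm{pr}:(\bD^*)^r\to\cY$ be the projection. Any sheaf $\mathscr F$ on $\cY$ is the sheaf of $\Phi$-coinvariants of $\mathrm{pr}_!\mathrm{pr}^*\mathscr F$. By right exactness,
\[
\HH^r_c(\cY,\mathscr F)=\HH^r_c((\bD^*)^r,\mathrm{pr}^*\mathscr F)_\Phi .
\]
By Lemma \ref{lem:pol} (1) and (3), the sum $\sum_{\varsigma\in\Phi}\Pol_\alpha(\varsigma^*x)$ converges for $x\in\HH^r_c((\bD^*)^r,\sO)$. It thus defines a linear form $\lambda$ on $\HH_c^r(\cY,\sO)$, which sends the image of $\HH^r_c(\cY,\sO^+)$ into $\cO_C$. As $\bar m$ is proper, we may put
\[
I(\phi)=\mathfrak u^{-1}\lambda(\bar m^*\kappa(\phi)),\qquad J(F)=I(\widehat F)\qquad(\phi,F\in\cS(K)).
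\]
Lemmas \ref{lem:m} and \ref{lem:integral} give $|J(F)|\le\sup|F|$.

Replacing $F$ by $F(\pi^{-1}\cdot)$ changes $\kappa(\widehat F)$ into $q^{-1}N_{K/\Qp}(\pi)\,\pi^*\kappa(\widehat F)$, and this scalar is a unit. So $J(F(\pi^{-n}\cdot))$ is, up to a unit, the sum of a fixed null family over the $\Phi$-orbit of $(q^{-n}\alpha_1,\alpha_2,\dots,\alpha_r)$. These orbits are disjoint, so $J(F(\pi^{-n}\cdot))\to0$ as $|n|\to\infty$.

It follows that $F\mapsto\sum_nJ(F1_{v=n})$ is a well-defined linear form of norm at most $1$ on functions on $G$, viewed as functions on $K^\times$. Hence there is $\nu\in\cO_C[G]$ with
\begin{equation}\label{eq:nu}
\chi(\nu)=\sum_{n\in\bZ}J(\chi^{-1}1_{v=n})\qquad\text{for all }\chi .
\end{equation}

\smallskip\noindent\emph{Step 2: Kummer characters as residues.}
Let $u\in U_L^1$, and write $h_u=b/\mu$ with $b=a\varphi^{-1}(\mu)$ as in Lemma \ref{lem:kummer}. The minimal polynomial of $\log_pu$ over $\Qp$, evaluated at $b$, is divisible by $\xi$. Near $\{\deg\tau=n\}$, the function $\varphi^{n-1}(\mu)$ is invertible, and $p^nt$ is $\varphi^n(\mu)$ times a unit congruent to $1$ modulo $\varphi^n(\mu)$. Therefore
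\[
\delta(\varphi^nh_u)=\fr{\tau\mapsto p^{-n}\log_p\tau(u)\,1_{\deg\tau=n}}{t}.
\]
Fix $\chi$. The function $\tau\mapsto\log_p\tau(v_{\chi,j})$ vanishes outside $Z_j$ and equals $\chi(a)$ at $a\tau_j$, by Lemma \ref{lem:zeros} (3). Define $\phi_n\in\cS(K^\times)$ and $\phi_{j,n}\in\cS(Z_j)$ by
\[
\phi_n(a)=\chi(a)\,q^{n}\,1_{v(a)=n},\qquad\phi_{j,n}(a\tau_j)=p^{-\deg\tau_j}\phi_n(a),
\]
and put $x_{j,n}=[\phi_{j,n}/t]\in\HH^1_c(\bD^*,\sO)$. By Lemma \ref{lem:pol} (4) and linearity, we obtain convergent series
\begin{equation}\label{eq:S}
S_{\alpha_i}(c_{v_{\chi,j}})=\sum_{n\in\bZ}\Pol_{\alpha_i}(x_{j,n}).
\end{equation}

\smallskip\noindent\emph{Step 3: the pull-back of $\kappa(\phi_n)$.}
The sets $Z_i$ are disjoint. So, by \eqref{eq:pullback}, the common zero locus of the $m^*\ell_i$ in $(\bD^*)^r$ is the disjoint union of the sets $Z_{s(1)}\times\dots\times Z_{s(r)}$ for $s\in\mathfrak S_r$. Near the piece indexed by $s$ we have
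\[
m^*\ell_{s(j)}=t(y_j)\cdot\frac{\Omega_{s(j)}\prod_{i\ne j}t_{s(j)}(y_i)}{c\prod_{i\neq j}t_{s(i)}(y_j)} .
\]
Each of these fractions is a unit there, and their product over $j$ is the constant $N(\Omega)c^{-r}$. Moreover $m(a_1\tau_{s(1)},\dots,a_r\tau_{s(r)})=a_1\cdots a_r\,t_C$.

The class $m^*\kappa(\phi_n)$ is thus supported on the compact sets $\prod_j\pi^{n_j}\cO_K^\times\tau_{s(j)}$ with $\sum n_j=n$. By the transformation rule, its component on such a set is
\[
\mathfrak u\cdot\operatorname{sgn}(s)\;x_{s(1),n_1}\times\dots\times x_{s(r),n_r}.
\]
For fixed $s$, the group $\Phi$ permutes these components simply transitively. Adding one component for each $s$ gives a lift of $\bar m^*\kappa(\phi_n)$ to $\HH^r_c((\bD^*)^r,\sO)$. By the definition of $\lambda$ and Lemma \ref{lem:pol} (2),
\[
I(\phi_n)=\sum_{n_1+\dots+n_r=n}\ \sum_{s\in\mathfrak S_r}\operatorname{sgn}(s)\prod_i\Pol_{\alpha_i}(x_{s(i),n_i}).
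\]
Summing over $n$ and using \eqref{eq:S}, we get
\begin{equation}\label{eq:sum}
\sum_{n\in\bZ}I(\phi_n)=\mathfrak s(\chi).
\end{equation}

\smallskip\noindent\emph{Step 4: the functional equation.}
Let $d$ be the valuation of the different of $K$. Suppose first that $\chi$ is ramified, with conductor exponent $a$. The integral $\int_{v(x)=n}\chi^{-1}(x)\psi_K(x)\,dx$ equals $\varepsilon(\chi)$ for $n=-a-d$ and vanishes otherwise \cite[(3.2.6)]{Tat}. So the Fourier transform of $\chi^{-1}1_{v=n}$ is $\varepsilon(\chi)\phi_{-a-d-n}$. Then \eqref{eq:nu} and \eqref{eq:sum} give $\chi(\nu)=\varepsilon(\chi)\mathfrak s(\chi)$.

Suppose now that $\chi$ is unramified. Put $x=\chi(\pi)$, so that $\varepsilon(\chi)=x^dq^{d/2}$. Put $e_n=1_{\pi^n\cO_K}$ and $\Sigma=\sum_nx^{-n}J(e_n)$; this series converges by Step 1. The Fourier transform of $qe_{n+1}-e_n$ is
\[
q^{-n-d/2}\,1_{v=-n-1-d}=qx^{n+1}\varepsilon(\chi)\,\phi_{-n-1-d}.
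\]
By \eqref{eq:sum}, we have $(qx-1)\Sigma=qx\,\varepsilon(\chi)\mathfrak s(\chi)$. By \eqref{eq:nu}, we have $\chi(\nu)=(1-x)\Sigma$. Hence $\chi(\nu)=\gamma(\chi)\mathfrak s(\chi)$.
\end{proof}

\section{Coleman maps}\label{sec:col}

We use freely the perfectness, base change, duality and Euler characteristic formula for complexes of continuous Galois cochains; see \cite{Nek}.

\subsection{Abelian extensions of a $p$-adic field}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The statement descends to quotients of $\cG$. So we may assume that $\mu_{p^\infty}\subset K_\infty$ and that $\cG\simeq\bZ_p^{r+1}\times G_0$ with $G_0$ finite. Changing the $\tau_i$ multiplies $\Reg_\chi$ by $\pm\chi(g)$ for a fixed $g\in\cG$, so we may take them as in \S\ref{sec:res}.

Put $R=\Zp[[\cG]]$ and $R_C=\cO_C[[\cG]]$. Let $\bT$ be $R$ with $g\in G_K$ acting as $\cyc(g)[g]^{-1}$, so that $\Delta=\det_R^{-1}\mathbf R\Gamma(K,\bT)$. Fix a basis $b$ of $\Delta$, and put $\upsilon_\chi=\gamma(\chi)/\Reg_\chi(b)$ for $\chi\ne1$. We must show that a unit of $R_C$ interpolates the $\upsilon_\chi$.

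\smallskip\noindent\emph{Integrality.}
Let $J_0$ and $J_2$ be the ideals generated by the elements $[g]-\cyc(g)$ and $[g]-1$ respectively. Both have height $r+1\ge2$. Let $\mathscr U\subset\operatorname{Spec}R$ be the complement of $V(J_0J_2)$, and let $\mathfrak p\in\mathscr U$. The ideal $J_2$ kills $\HH^2(K,\bT/\mathfrak p)$. The ideal $J_0$ kills $\HH^0(K,\bT/\mathfrak p)$. It also kills $\HH^1(G_K^{\mathrm{ab}},\bT/\mathfrak p)$, which is the kernel of restriction to $G_\bL$.

Therefore, on $\mathscr U$, the module $\HH^1(K,\bT)$ is a vector bundle of rank $r$ with determinant $\Delta$. Its dual is generated by the maps $\mathrm{ev}_g$ which evaluate cocycles at $g\in G_\bL$. For $\mathbf g\in G_\bL^r$, put
\[
D_{\mathbf g}=(\mathrm{ev}_{g_1}\wedge\dots\wedge\mathrm{ev}_{g_r})(b).
\]
This is a regular function on $\mathscr U$, hence an element of the Cohen--Macaulay ring $R$. The ideal $\mathfrak a$ generated by the $D_{\mathbf g}$ contains $(J_0J_2)^N$ for some $N$.

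For $\chi\ne1$ we have $\chi(D_{\mathbf g})=\Reg_\chi(b)\det(c_{v_{\chi,j}}(g_i))$. The elements $\nu$ of Proposition \ref{prop:key} are compatible as $L$ varies. So for every $x\in\mathfrak a$ there is $\nu_x\in R_C$ with $\chi(\nu_x)=\upsilon_\chi\chi(x)$ for all $\chi\ne1$.

An element of $R_C$ killed by all $\chi\neq1$ of finite order is a bounded multiple of the Haar distribution, hence zero. Thus $x\nu_{x'}=x'\nu_x$ for $x,x'\in\mathfrak a$. Let $s_1,s_2$ be part of a basis of $\bZ_p^{r+1}$, and put
\[
x_i=\big(([s_i]-1)([s_i]-\cyc(s_i))\big)^N\in\mathfrak a .
\]
These are distinguished polynomials in two different variables. By Weierstrass division, they form a regular sequence in $R_C$. It follows that $\nu_{x_1}=x_1\upsilon$ for some $\upsilon\in R_C$, and then that $\nu_x=x\upsilon$ for all $x\in\mathfrak a$. Since no $\chi\ne1$ of finite order kills $\mathfrak a$, we get $\chi(\upsilon)=\upsilon_\chi$. In particular $|\upsilon_\chi|\le1$.

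\smallskip\noindent\emph{Invertibility.}
Let $L/K$ be a finite subextension with group $G$. Denote by $d_L$ its absolute discriminant, by $q_L$ the order of its residue field and by $v_L$ its valuation. We have $\HH^2(L,\Zp(1))=\Zp$, and the map
\[
u\mapsto\Big(\big(\textstyle\sum_{g\in G}\log_p\tau_i(gu)\,g^{-1}\big)_{i},\ v_L(u)\Big)
\]
is an isomorphism from $C\otimes\HH^1(L,\Zp(1))$ to $C[G]^r\oplus C\otimes\HH^2(L,\Zp(1))$. It sends $b$ to an element $\varrho_L\in C[G]^\times$. One has $\chi(\varrho_L)=\Reg_\chi(b)$ for $\chi\neq1$.

Up to a unit, $\prod_\chi\chi(\varrho_L)$ is the image of a basis of $\det_{\Zp}^{-1}\mathbf R\Gamma(L,\Zp(1))$. The logarithm preserves Haar measure locally, so the generalized index of $\log_pU_L^1$ in $\cO_L$ is $q_L\,\#\mu_{p^\infty}(L)$. The torsion of $\HH^1(L,\Zp(1))$ cancels the second factor, and so
\[
\prod_\chi|\chi(\varrho_L)|=|d_L|^{1/2}|q_L|.
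\]
Let $L_0/K$ be the maximal unramified subextension of $L/K$. As $v_{L_0}\circ N_{L/L_0}=v_L$, the element $\varrho_L$ projects to $\varrho_{L_0}$. Dividing the two formulas, we find
\[
\prod_{\chi\text{ ramified}}|\Reg_\chi(b)|=|d_L/d_{L_0}|^{1/2}=\prod_{\chi\text{ ramified}}|\varepsilon(\chi)|.
\]
The last equality follows from the conductor-discriminant formula and from $\varepsilon(\chi)\varepsilon(\chi^{-1})=\pm q^{a+d}$, with $a$ and $d$ as in Step 4 above. Hence $|\upsilon_\chi|=1$ for every ramified $\chi$. Each local factor of $R_C$ carries a ramified character, so $\upsilon$ is a unit. We take $\mathbf b=\upsilon b$.
\end{proof}

\subsection{Local Artin representations}
We need a form of Brauer induction that avoids trivial characters after twisting. A statement of this kind with rational coefficients, for all finite groups, is due to Lemke Oliver and Smith \cite{LS}.

\begin{lemma}\label{lem:brauer}
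Let $V$ be an absolutely irreducible representation of $G_\Qp$ of finite image and of dimension greater than $1$. Then $V$ is a $\bZ$-linear combination of representations $\Ind_K^{\Qp}\chi$, where $\chi$ is not the restriction of a character of $G_\Qp$. In particular $K\neq\Qp$.
\end{lemma}

\begin{proof}
The image $G$ of $G_\Qp$ is solvable and non-abelian, so it has an abelian normal subgroup $1\ne B\subset[G,G]$. By Clifford theory, $V=\Ind_{G_1}^GV_1$, where $B\subset G_1$ acts on $V_1$ through a character $\beta\ne1$. By Brauer's theorem for $G_1/B$, we can write $1=\sum n_i\Ind_{P_i}^{G_1}\lambda_i$, where $P_i/B$ is nilpotent and $\lambda_i$ is a character of $P_i/B$. Thus $V=\sum n_i\Ind_{P_i}^G(V_1\otimes\lambda_i)$.

The group $P_i/\ker\beta$ is a central extension of $P_i/B$, hence nilpotent. So every irreducible constituent of $V_1|_{P_i}\otimes\lambda_i$ is induced from a character $\chi$ of a subgroup. As $B$ acts on the constituent by scalars, that subgroup contains $B$, and $\chi|_B=\beta$. Since $B\subset[G,G]$, the character $\chi$ does not extend to $G_\Qp$.
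\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $\Delta(M)=\det^{-1}_\Lambda\mathbf R\Gamma_\Iw(\Qp,M^*(1))$. The module $\bH(M)$ has rank $r$, and by local duality $\HH^2_\Iw(\Qp,M^*(1))$ is torsion with characteristic ideal $(h(V))$. So $\Delta(M)$ is a lattice in $\operatorname{Frac}(\Lambda)\otimes\bigwedge^r\bH(M)$. If $b$ is any basis of $\Delta(M)$, the rule $u=\Col(u)\,b$ defines a map satisfying (1).

Call $\eta\in\widehat\Gamma$ \emph{regular} for $V$ if $\HH^0(\Qp,V\otimes\eta)=0$. For such $\eta$, the formula
\[
\Reg_\eta(u\otimes w_1\wedge\dots\wedge w_r)=\det(\log_pu_{j,\eta}(w_i))
\]
trivializes the fibre at $\eta$ of the line $\Delta(M)\otimes\det M$.

This line does not depend on $M$. Indeed, suppose that $M'\subset M$ has colength $l$, and let $\varpi$ be a uniformizer of $\cO$. Then $\det M'=\varpi^l\det M$, while $\Delta(M')=\varpi^{-l}\Delta(M)$ by the Euler characteristic formula. Put $\Lambda_C=\cO_C[[\Gamma]]$ and consider the following assertion, which is unchanged when $E$ is enlarged.
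\begin{quote}
$(*)_V$: the module $\Lambda_C\otimes\Delta(M)\otimes\det M$ has a basis $\mathbf b$ with $\Reg_\eta(\mathbf b)=\gamma(V\otimes\eta)$ for all regular $\eta$.
\end{quote}

Suppose first that $V=\Ind_K^\Qp\chi$ with $K\neq\Qp$. By Shapiro's lemma, $\Delta(M)$ for the induced lattice is the base change of the line $\Delta$ of Theorem \ref{thm:C} along $g\mapsto\chi(g)[g]\in\Lambda^\times$. In the basis $(\tau_i\otimes1)$, with the $\tau_i$ extended to elements of $G_\Qp$, the form $\Reg_\eta$ equals $\Reg_{\chi\eta}$ times the value of $\eta$ at a fixed element of $\Gamma$.

By inductivity of $L$-factors, and of $\varepsilon$-factors in degree zero \cite[(3.3.2), (3.4.1)]{Tat}, we have $\gamma(V\otimes\eta)=\lambda_K\gamma(\chi\eta)$ with $\lambda_K=\varepsilon(\Ind_K^\Qp1)/\varepsilon(1_K)$. The squares of the numerator and of the denominator are both $\pm q^d$, so $\lambda_K^4=1$. Hence Theorem \ref{thm:C} gives $(*)_V$.

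The lines, the regulators and $\gamma$ are multiplicative in direct sums. Every $\eta$ is regular for the induced representations in Lemma \ref{lem:brauer}. So $(*)_V$ holds for irreducible $V$ of dimension greater than $1$.

If $V$ is a character, take $K=\Qp(p^{1/p})$. Then $\Ind_K^\Qp(V|_K)=V\oplus V'$ with $V'$ irreducible of dimension $p-1\geq2$. Every $\eta$ is regular for $V'$, so $(*)_V$ follows from the two previous cases. Thus $(*)_V$ holds for all $V$.

It remains to descend to $\Lambda$. Write $\mathbf b=\upsilon\,b_0$, where $b_0$ is a $\Lambda$-basis and $\upsilon\in\Lambda_C^\times$. Let $\sigma\in G_E$. As $E$ is large, $\sigma$ acts trivially on $V$, and $\det V$ is trivial at $\cyc(\sigma)\in\Zp^\times$. From \eqref{eq:spec}, and from the dependence of $\varepsilon$ on $\psi$ \cite[(3.4.4)]{Tat}, we get
\[
\sigma\Reg_\eta(b_0)=\eta^\sigma(\sigma)^r\Reg_{\eta^\sigma}(b_0),\qquad
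\sigma\gamma(V\otimes\eta)=\eta^\sigma(\sigma)^r\gamma(V\otimes\eta^\sigma).
\]
Hence $\sigma(\eta(\upsilon))=\eta^\sigma(\upsilon)$ for almost all $\eta$, so $\sigma$ fixes the coefficients of $\upsilon$. Since $C^{G_E}=E$, we have $\upsilon\in\Lambda^\times$. Thus $\mathbf b=b\otimes w_1\wedge\dots\wedge w_r$ for a basis $b$ of $\Delta(M)$, and the corresponding map $\Col$ satisfies (2).
\end{proof}

\section{Cyclotomic Iwasawa theory for Artin motives}\label{sec:glob}

We return to the notation of Theorem \ref{thm:A}. We write $h(W)$, $h(W^\pm)$ and $\bH(T^+)$ for the objects attached to the restrictions to $G_\Qp$. Note that $h(W)=h(W^+)h(W^-)$, and that $\eta(h(W))\ne0$ if and only if $\HH^0(\Qp,W\otimes\eta)=0$.

\subsection{Global duality}
We adapt the arguments of \cite[\S\S3.5--3.7]{Mak}. Let $S$ be a finite set of places containing $p$, $\infty$ and the primes ramified in $H$. Put
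\[
\bH_S=\varprojlim_n\HH^1(\bQ_S/\bQ_n,T^*(1)),
\]
and let $\Loc_+:\bH_S\to\bH(T^+)$ be the localization map. Let $Y$ be the Pontryagin dual of the group of everywhere locally trivial classes in $\HH^1(\bQ_\infty,D)$.

\begin{lemma}\label{lem:units}\leavevmode
\begin{enumerate}
\item The module $Y$ is torsion, and $\bH_S$ is torsion-free of rank $d^+$.
\item One has $\bU\subset\bH_S$, and $\ch_\Lambda(\bH_S/\bU)$ divides $h(W)$.
\item If $\omega$ is not a quotient of the reduction of $T$, then $\bU$ is free.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Restriction maps $Y^\vee$ to $\Hom(A_\infty,D)$ with finite kernel, where $A_\infty$ is the unramified Iwasawa module of $H\bQ_\infty$. So $Y$ is torsion by Iwasawa's theorem. By Poitou--Tate duality the global group $\HH^2_\Iw$ of $T^*(1)$ is then torsion, and the Euler characteristic formula gives the rank of $\bH_S$. The torsion submodule of $\bH_S$ is $\HH^0(\bQ_\infty,T^*(1))$, which vanishes by \eqref{eq:hyp}.

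(2) A number field has no non-zero invariants in $\Zp(1)$, and norm-coherent sequences of $S$-units consist of $p$-units. So inflation-restriction and Kummer theory give $\bH_S=\Hom_{G_{\bQ_\infty}}(T,\cO\otimes U'_\infty)$, where $U'_\infty$ is formed with $p$-units. The group $G_{\bQ_\infty}$ permutes the $p$-adic places of $H\bQ_\infty$ transitively. Taking valuations at one of them therefore gives an exact sequence
\[
0\to\bU\to\bH_S\to\Hom_{G_{\bQ_{p,\infty}}}(T,\cO).
\]
The last module has characteristic ideal $(h(W))$.

(3) Under this hypothesis, $\bH_S$ is the first cohomology group of a complex of free $\Lambda$-modules in degrees $1$ and $2$, so it is free. The quotient $\bH_S/\bU$ is $\cO$-free, so $\bU$ is free as well.
\end{proof}

\begin{lemma}\label{lem:PT}
The modules $X_\infty(\rho,\rho^+)$ and $\coker(\Loc_+)$ have the same rank, and
\[
\ch_\Lambda X_\infty(\rho,\rho^+)=h(W^-)\cdot\ch_\Lambda Y\cdot\ch_\Lambda\coker(\Loc_+).
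\]
\end{lemma}

\begin{proof}
At places of $\bQ_\infty$ not above $p$, unramified classes are trivial. Let $\mathcal L\subset\HH^1(\bQ_{p,\infty},D)$ be the local condition at $p$. Poitou--Tate duality gives an exact sequence
\[
\bH_S\to\mathcal L^\vee\to X_\infty(\rho,\rho^+)\to Y\to0 .
\]
Since $\HH^2(\bQ_{p,\infty},D^+)=0$, local duality gives an exact sequence
\[
0\to\HH^1_{\mathrm{ur}}(\bQ_{p,\infty},D^-)^\vee\to\mathcal L^\vee\to\bH(T^+).
\]
The last map has finite cokernel, because $W^+$ is a direct summand of $W$. The first term is finitely generated over $\cO$, and it becomes $\HH^0(\bQ_{p,\infty},W^-)^*$ after inverting $p$. So its characteristic ideal is $(h(W^-))$.

The assertion on ranks follows. If the common rank is positive, both sides of the formula vanish. Otherwise $\Loc_+$ is injective by Lemma \ref{lem:units} (1), and the formula follows from the multiplicativity of characteristic ideals.
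\end{proof}

\subsection{Torsionness and interpolation}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $d^+=0$, conditions (i)--(iii) all hold, so assume $d^+>0$. The reflexive hull of $\bU$ is a free $\Lambda$-submodule of $\bU[1/p]$. Let $\widetilde\Psi_1,\dots,\widetilde\Psi_{d^+}$ be a basis of it. Let $x$ and $y$ generate $\ch_\Lambda(\bH_S/\bU)$ and $\ch_\Lambda Y$ respectively. None of these choices involves $\rho^+$.

Given $\rho^+$ and a basis $(w_i)$ of $T^+$, let $\Col$ be the map of Theorem \ref{thm:B} for $M=T^+$, extended by $E$-linearity. Put
\[
\widetilde\theta=\Col\big(\Loc_+\widetilde\Psi_1\wedge\dots\wedge\Loc_+\widetilde\Psi_{d^+}\big).
\]
Apply Theorem \ref{thm:B} (1) to the elements $\Loc_+(p^N\widetilde\Psi_j)$ for large $N$. It shows that $h(W^+)\widetilde\theta$ generates $x\cdot\ch_\Lambda\coker(\Loc_+)$. By Lemma \ref{lem:PT},
\begin{equation}\label{eq:char}
\ch_\Lambda X_\infty(\rho,\rho^+)=(z\,\widetilde\theta),\qquad z:=y\,h(W)/x .
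\end{equation}
By Lemma \ref{lem:units}, $z$ is a non-zero element of $\Lambda$, and it is independent of $\rho^+$. Put $\Psi_1=z\widetilde\Psi_1$, $\Psi_j=\widetilde\Psi_j$ for $j>1$, and $\theta^{\mathrm{alg}}_{\rho,\rho^+}=z\widetilde\theta$. Part (2) now follows from Theorem \ref{thm:B} (2) and Lemma \ref{lem:units} (3).

For part (1), let $\eta$ satisfy $\HH^0(\Qp,W\otimes\eta)=0$. Then $\eta(x)\ne0$, so the $\widetilde\Psi_j$ give a basis of $\bH_S\otimes_{\Lambda,\eta}C$. The specialization map from this space to the cohomology of $(W\otimes\eta)^*(1)$ is injective. Hence the $\widetilde\Psi_{j,\eta}$ form a basis of $\Hom_{G_\bQ}(W\otimes\eta,C\otimes\overline\bZ{}^\times)$. By Theorem \ref{thm:B} (2), $\rho^+$ is $\eta$-admissible if and only if $\eta(\widetilde\theta)\ne0$. By \eqref{eq:char} and Weierstrass preparation, each of (i), (ii) and (iii) is therefore equivalent to $\widetilde\theta\ne0$.

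Finally, suppose that $\rho(G_\Qp)$ is abelian, so that $W$ is a sum of $G_\Qp$-stable lines. The weak Leopoldt conjecture holds for $W$, with no condition at $p$ \cite[\S3.5]{Mak}. Equivalently, $\bH_S\to\bH(T)$ is injective. Over $\operatorname{Frac}(\Lambda)$, this map is given by a matrix of rank $d^+$ whose rows are indexed by the lines. Choose $d^+$ lines corresponding to a non-zero maximal minor. Their sum is a $p$-stabilization for which $\coker(\Loc_+)$ is torsion, and Lemma \ref{lem:PT} applies.
\end{proof}

\subsection{Even Artin motives}

\begin{proof}[Proof of the Corollary]
Hypothesis \eqref{eq:hyp} holds and $W^+=W$. The odd character $\omega$ does not occur in the reduction of $T$. By the work of Wiles \cite{Wil} and Greenberg \cite{Gre}, recalled in \cite[\S\S6.1--6.2]{Mak}, the ideal $\ch_\Lambda X_\infty(\rho,\rho)$ is generated by the Deligne--Ribet measure $\theta^{\mathrm{DR}}_\rho\in\Lambda$. This measure satisfies $\eta(\theta_\rho^{\mathrm{DR}})=L_p(\rho\otimes\eta,1)$. Take the elements $\Psi_j\in\bU$ of Theorem \ref{thm:A}, and multiply $\Psi_1$ by the unit $\theta^{\mathrm{DR}}_\rho/\theta^{\mathrm{alg}}_{\rho,\rho}$.
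\end{proof}

\end{document}
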